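\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Spherical rank rigidity under a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold with $\sec\geq 1$. The spherical rank of a geodesic in $M$ is the number of independent parallel normal fields along it that span planes of curvature $1$ with its velocity. Schmidt, Shankar and Spatzier conjectured that $M$ is locally isometric to a compact rank one symmetric space if every geodesic has positive spherical rank. We first prove this when all geodesics have the same rank $k\geq (n-1)/2$. This characterizes the symmetric models, including the quaternionic projective spaces and the Cayley plane, without any upper curvature bound. The main step is to show that all Jacobi curves of $M$ are rational.

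We then drop the assumptions on the size and the constancy of the rank, and prove the conjecture in all dimensions for manifolds of conjugate radius greater than $\pi/3$. In particular, it holds whenever $1\leq\sec<9$.
\end{abstract}
\maketitle

\section{Introduction}
A rank rigidity theorem recognizes a symmetric space from the fact that an extremal value of the sectional curvature is attained along every geodesic. The prototype is the theorem of Ballmann \cite{Ballmann} and Burns--Spatzier \cite{BS} on manifolds of nonpositive curvature. Its analog for $\sec\leq-1$ is due to Hamenst\"adt \cite{Ham}, and the one for $\sec\leq1$ to Shankar, Spatzier and Wilking \cite{SSW}. Less is known if the extremal value is a lower bound. For results in negative curvature, see \cite{Constantine, CNS}.

Suppose that $M$ is a complete $n$-manifold with $\sec\geq1$. The spherical rank of a geodesic $\gamma$ is the dimension of the space of parallel normal fields $e$ with $\sec(\gamma',e)\equiv1$. If the compact rank one symmetric spaces are scaled to have minimal curvature $1$, then all their geodesics have positive rank. The rank equals $n-1$ for the sphere, $n-2$ and $n-4$ for the complex and quaternionic projective spaces, and $8$ for the Cayley plane. Schmidt, Shankar and Spatzier \cite{SSS} conjectured that, up to local isometry, there are no other examples.

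The results of \cite{SSS} concern manifolds all of whose geodesics have rank at least $n-2$. For those, the conjecture is proved there in odd dimensions, on spheres of dimension $\neq6$, for K\"ahler manifolds, and under the Raki\'c duality principle. In dimension three, Lin \cite{Lin} removed the curvature assumption. The quaternionic projective spaces and the Cayley plane lie outside the range of these results. The method of \cite{SSW} does not carry over either, since it relies on the absence of conjugate points before time $\pi$.

In this article we prove the conjecture under each of two hypotheses, both of which hold for all the model spaces. Theorem \ref{thm_constant} states that \emph{$M$ is locally isometric to a compact rank one symmetric space if all geodesics have the same rank $k\geq(n-1)/2$}. Theorem \ref{thm_conj} states that \emph{the same conclusion holds if all geodesics have positive rank and the conjugate radius exceeds $\pi/3$}, so in particular if $1\leq\sec<9$. We do not prove the conjecture in full generality. What remains open is the case that the conjugate radius is at most $\pi/3$ and the rank is either non-constant or less than $(n-1)/2$.

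Section 2 contains the local part of the argument, and its main result is Theorem \ref{thm_rational}. The parallel fields of curvature $1$ define a distribution $E$ on each unit tangent sphere, and we show that $E+[E,E]$ is the whole tangent bundle of that sphere. On the other hand, the geodesic flow moves $E$ linearly in $(\cos t,\sin t)$. This is the analog, for a subbundle, of the fact that the space of paths of a torsion-free path geometry carries a Segre structure, see \cite{Grossman} and, for characteristic conic connections, \cite{CN}. Brackets of sections of $E$ therefore move quadratically, and so the whole Jacobi curve of each geodesic is rational. A count of conjugate points then controls this curve at complex times.

In Section 3 we pass to global conclusions. All geodesics are closed, and this forces $n-1-k\in\{0,1,3,7\}$. Apart from two cases, we reconstruct the Hopf fibration over $M$ as a holonomy bundle. The two exceptions are modeled on the quaternionic and the Cayley plane. There we turn $TM$ into a complex manifold, following Lempert--Sz\H oke \cite{LS} and Guillemin--Stenzel \cite{GS}, and compactify it to a Fano manifold. This compactification was introduced by Burns and Leung \cite{BL} to study Zoll manifolds with entire Grauert tubes, see also \cite{LiSong, Song}. The Riemann--Roch theorem then produces a function on $M$ whose extrema are at distance at least $\pi/2$, and diameter rigidity applies.

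Section 4 treats arbitrary positive rank. We show that the geodesic flow is always periodic, and that the bound on the conjugate radius forces the rank to be constant and large.

\section{Spherical rank and Jacobi curves}
Throughout, $M$ is a connected, complete, smooth Riemannian manifold of dimension $n\geq2$ with $\sec\geq1$. Our hypotheses and conclusions are not affected by passing to the universal cover, so we assume that $M$ is simply connected. By Myers' theorem it is compact.

\subsection{Jacobi curves}
We write $p:N\to M$ for the unit tangent bundle, $\cV\subset TN$ for its vertical bundle, $\varphi_t$ for the geodesic flow, and $\gamma_v$ for the geodesic with initial velocity $v\in N$. We put
$$
S(x,y)z:=R(x,y)z-\la y,z\ra x+\la x,z\ra y,
$$
as well as $S(x,y,z,w):=\la S(x,y)z,w\ra$, $S_vy:=S(y,v)v$ and $R_vy:=R(y,v)v$. The curvature bound says that each $S_v$ is positive semidefinite. Thus, for orthonormal vectors $v$ and $e$,
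\begin{equation}\label{zero_plane}
\sec(v,e)=1\iff S_ve=0\iff S_ev=0.
\end{equation}

\begin{defin}
For $v\in N$, let $E_v\subset v^\perp$ be the space of vectors whose parallel translate $e(t)$ along $\gamma_v$ satisfies $S_{\gamma_v'(t)}e(t)=0$ for all $t\in\R$.
\begin{enumerate}
\item The \emph{spherical rank} of $\gamma_v$ is $\dim E_v$. We say that $M$ has \emph{positive spherical rank} if $E_v\neq0$ for all $v$.
\item We say that $M$ has \emph{constant spherical rank} $k$ if $\dim E_v=k$ for all $v$. In this case we put $a:=n-1-k$.
\item For a non-zero tangent vector $v$ we put $U_v:=\R v\oplus E_{v/|v|}$.
\end{enumerate}
\end{defin}

We identify the contact hyperplane $H_v\subset T_vN$ with the space of normal Jacobi fields along $\gamma_v$. It carries the symplectic form $\omega(J,K)=\la J',K\ra-\la J,K'\ra$. The \emph{Jacobi curve} of $\gamma_v$, see \cite{AZ}, is the curve of Lagrangian subspaces
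$$
\Lambda_v(t):=\{J\in H_v: J(t)=0\}=(d\varphi_t)^{-1}(\cV_{\varphi_tv}).
$$
Let $J_t$ be a curve in $H_v$, and call $(J_t(t),J_t'(t))$ its \emph{data}. If $J_t$ has data $(x,y)$, then $\partial_tJ_t$ has data $(x'-y,y'+Rx)$, where $R=R_{\gamma_v'}$. So if $J_t\in\Lambda_v(t)$ has data $(0,y)$, then its first three derivatives have the data
\begin{equation}\label{data}
(-y,\,y'),\qquad(-2y',\,y''-Ry),\qquad(Ry-3y'',\,y'''-(Ry)'-2Ry').
\end{equation}
In particular,
\begin{equation}\label{positive}
\omega(\partial_tJ_t,J_t)=|y|^2.
\end{equation}
The index form on normal fields along $\gamma_v$ is
\begin{equation}\label{index_form}
I(Y)=\int |Y'|^2-|Y|^2-\la S_{\gamma_v'}Y,Y\ra\,dt .
\end{equation}
By the Morse index theorem, the segment $\gamma_v|_{[0,\ell]}$ with fixed end points has index $\sum_{0<t<\ell}\dim(\Lambda_v(t)\cap\Lambda_v(0))$.

\subsection{The induced distribution on the tangent spheres}
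Suppose that $M$ has constant spherical rank $k$. Locally on $N$, the space $E_v$ is the kernel of the integral of $S_{\gamma_v'}$, taken in a parallel frame over a sufficiently long fixed interval. Hence $E$ is a smooth subbundle of $\cV$, and it restricts to a distribution on each sphere $N_x$. For results related to the following lemma, see \cite{SSS}.

\begin{lem}\label{lem_circles}
A great circle in $N_x$ that is tangent to $E$ at one point is tangent to $E$ everywhere. In particular, non-zero vectors $v,w\in T_xM$ satisfy $w\in U_v$ if and only if $v\in U_w$.
\end{lem}
\begin{proof}
Let $v(\theta)$ be a unit speed curve in $N_x$ tangent to $E$. We show that $v''+v\in E_v$. This means that the geodesic spray of $N_x$ is tangent to $E\subset TN_x$, which proves the lemma.

Consider the variation $\exp(tv(\theta))$, put $T:=\partial_t$, and let $e$ be the parallel translate of $v'(\theta)$ in the $t$-direction. Then $S_Te=0$, so $\partial_\theta=\sin t\cdot e$ and $\nabla_\theta T=\cos t\cdot e$. By \eqref{zero_plane} we also have $S_eT=0$, and hence $\nabla_t\nabla_\theta e=R(T,\partial_\theta)e=\sin t\cdot T$. It follows that
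$$
\nabla_\theta e=-\cos t\cdot T+h,
$$
where $h$ is the parallel translate of $v''+v\in v^\perp$. Differentiating $S(e,T)T=0$ with respect to $\theta$ and using the second Bianchi identity, we get
\begin{align*}
\la S_Th,h\ra&=-\sin t\,(\nabla_eS)(e,T,T,h)\\
&=\sin t\,\big((\nabla_TS)(h,e,e,T)+(\nabla_hS)(e,T,e,T)\big).
\end{align*}
The first term in the bracket is the $t$-derivative of $\la h,S_eT\ra=0$. The second one vanishes because the sectional curvature attains its minimum at the plane spanned by $T$ and $e$. Thus $S_Th=0$ for all $t$.
\end{proof}

\begin{lem}\label{lem_B}
Fix $v\in N_x$ and put $U:=U_v$. There is a linear map $w\mapsto B_w$ from $U$ to $\operatorname{Hom}(U^\perp,T_xM)$ such that, for each $w\neq0$, the map $B_w$ is injective with image $U_w^\perp$. If $k\geq a$, then $E+[E,E]=\cV$.
\end{lem}
\begin{proof}
The set $Z:=\{(u,w):u\neq0,\ w\in U_u\}\subset T_xM\times T_xM$ is a vector bundle over $T_xM\setminus\{0\}$. So the second projection maps its normal space at $(v,w)$ isomorphically onto $U^\perp$. Let $(-B_wc,c)$ be the normal vector corresponding to $c\in U^\perp$. If $z(u)\in U_u^\perp$ is a smooth local section with $z(v)=c$, then $\la z(u),w\ra$ vanishes on $Z$. Therefore
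$$
\la B_wc,y\ra=-\la\partial_yz,w\ra,
$$
which is linear in $w$. By Lemma \ref{lem_circles}, exchanging the two factors preserves $Z\cap\{w\neq0\}$. So for $w\neq0$ the first projection maps the normal space isomorphically onto $U_w^\perp$. This proves the first claim.

Since $B_wc\perp U_w$, the form $\beta(w,w'):=\la B_wc,w'\ra$ on $U$ is skew-symmetric and $\beta(v,\cdot)=0$. For local sections $e,e'$ of $E$, the displayed formula gives $\la c,[e',e]\ra=2\beta(e,e')$ at $v$. Suppose that some $c\neq0$ is orthogonal to all these brackets. Then $\beta=0$, so $w\mapsto B_wc$ is an injective linear map $U\to U^\perp$. This forces $k+1\leq a$.
\end{proof}

\subsection{Rationality of the Jacobi curves}
We view $(\cos t:\sin t)$ as homogeneous coordinates and $\zeta=e^{2it}$ as an affine coordinate on the complex projective line $\PP^1$. Real times correspond to $|\zeta|=1$.

\begin{thm}\label{thm_rational}
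Suppose that $M$ has constant spherical rank $k\geq a$. Then the following holds for all $v\in N$:
\begin{enumerate}
\item $\ker S_v=U_v$.
\item $\Lambda_v(t+\pi)=\Lambda_v(t)$, and $\gamma_v|_{[0,\pi]}$ has index $a$.
\item The Jacobi curve extends to a holomorphic subbundle
$$
\Lambda_v\cong\cO(-1)^k\oplus\cO(-2)^a
$$
of the trivial bundle over $\PP^1$ with fiber $H_v\otimes\C$. The fibers $\Lambda_v(\zeta)$ depend smoothly on $(v,\zeta)$, and for fixed $\zeta$ they form an involutive subbundle of $TN\otimes\C$.
\item $\Lambda_v(\zeta)\cap\overline{\Lambda_v(\zeta)}=0$ if $|\zeta|\neq1$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose a small hypersurface $D\subset N$ through $v$ transversal to the flow, and pull everything back along the local diffeomorphism $D\times\R\to N$ given by the flow. There $E$ has a frame $e_1,\dots,e_k$ that is parallel along the geodesics. We regard the $e_j$ as vertical vector fields. The value of $\varphi_t^*e_j$ is the Jacobi field $s\mapsto\sin(s-t)e_j(s)$, so $\varphi_t^*e_j$ is linear in $(\cos t,\sin t)$. Consequently,
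$$
\varphi_t^*[e_j,e_l]=[\varphi_t^*e_j,\varphi_t^*e_l]
$$
is a homogeneous quadratic polynomial in $(\cos t,\sin t)$. The brackets are vertical as well. By Lemma \ref{lem_B}, we thus obtain $k$ linear and $a$ quadratic curves $J^1_t,\dots,J^{n-1}_t\in\Lambda_v(t)$, which form a basis for $t=0$ and locally depend smoothly on $v$.

(1) Write $S=S_{\gamma_v'}$. A quadratic curve satisfies $\partial_t^3J_t+4\partial_tJ_t=0$. If its data are $(0,y)$, then by \eqref{data} the first component of this equation reads $3(y''+y)=Sy$. Inserting this into the second component gives
$$
S'y+4Sy'=0.
$$
This also holds for the linear curves, for which $y'=0$ and $Sy=0$. In a parallel frame, we therefore have $S'=SC$ near $t=0$ for a smooth matrix $C$, and by symmetry $S'=C^tS$. So the kernel of $S$ is parallel near $t=0$. This applies at every point of the geodesic, and (1) follows.

(2), (3) The curves $J^j_t$ define a generically injective map from $\cO(-1)^k\oplus\cO(-2)^a$ to the trivial bundle. The saturation of its image is a subbundle of degree $-d$ with $d\leq n-1+a$, and equality holds only if the map is injective in each fiber. By continuity, the fiber of this subbundle at each real time $t$ is $\Lambda_v(t)$. In particular, $\Lambda_v$ is $\pi$-periodic.

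The determinant $\delta$ of the projection from this subbundle to $(H_v/\Lambda_v|_{t=0})\otimes\C$ is a non-zero section of $\cO(d)$. At a real time $t$, it vanishes at least to the order $\dim(\Lambda_v(t)\cap\Lambda_v|_{t=0})$. By (1) and \eqref{index_form}, the index form on $[0,\pi]$ is negative definite on the fields $\sin t\cdot y$ with $y$ parallel and orthogonal to $U_v$. So the index is at least $a$, and these dimensions add up to at least $n-1+a$ over $t\in[0,\pi)$.

Hence equality holds throughout. The index is $a$, we have $d=n-1+a$, all zeros of $\delta$ occur at real times, and the order of each zero equals the corank of the projection. In particular, the $J^j$ are independent on all of $\PP^1$, which gives the splitting type and the smoothness. The expressions $[J^j,J^l]\wedge J^1\wedge\dots\wedge J^{n-1}$ are polynomial in $(\cos t,\sin t)$. They vanish for real $t$ since $\cV$ is involutive, so they vanish identically.

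(4) Write $\Lambda^0:=\Lambda_v|_{t=0}$, choose a Lagrangian complement $\Lambda'\subset H_v$, and use the coordinate $\tau=-\cot t$. Away from the zeros of $\delta$, each $u\in\Lambda'$ has a unique lift $J_t\in\Lambda_v(t)$ with $J_t-u\in\Lambda^0\otimes\C$. Then $W(\tau)(u,u'):=\omega(J_t,u')$ is a real rational function of $\tau$ with values in symmetric forms. By the description of the zeros of $\delta$, its poles are simple and lie in $\R\cup\{\infty\}$. Hence
$$
W(\tau)=W_0+\tau W_\infty+\sum_j\frac{W_j}{\tau_j-\tau}
$$
with real $\tau_j$ and real coefficients. By \eqref{positive}, $W'(\tau)$ is positive definite for real $\tau\neq\tau_j$. So $W_\infty$ and the $W_j$ are positive semidefinite, and their sum is positive definite. Thus $\operatorname{Im}W(\tau)$ is definite for non-real $\tau$, which is (4).
\end{proof}

\section{Manifolds of constant spherical rank}
We now draw global conclusions from Theorem \ref{thm_rational}. We first determine the possible values of $a$ by Morse theory, and then identify the metric in each case.

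\subsection{Review of manifolds all of whose geodesics are closed}\label{sec_Besse}
Suppose that the geodesic flow of $M$ is periodic. By the Bott--Samelson theorem, see \cite[Chapter 7]{Besse} and \cite{FLS}, $M$ has the integral cohomology ring of a compact rank one symmetric space. So
$$
H^*(M,\Z)=\Z[u]/(u^{m+1}),\qquad \deg u=b+1,\qquad n=m(b+1),
$$
where $m=1$, or $b\in\{1,3\}$, or $(b,m)=(7,2)$.

We use two standard consequences. First, the rational homology of the based loop space is non-zero exactly in the degrees congruent to $0$ or $b$ modulo $n-1+b$. Second, for the free loop space $\cL M$, the group $H_j(\cL M,M)$ vanishes for $j<b$ and equals $\Z$ for $j=b$. In particular, there is a closed geodesic of index at most $b$. We also need the following results of Radeschi and Wilking.

\begin{thm}[\cite{RW}]\label{thm_RW}
Let $M$ be simply connected with periodic geodesic flow.
\begin{enumerate}
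\item If $M$ is a topological sphere of dimension at least $4$, then all prime closed geodesics have the same length.
\item The energy on $\cL M$ is a perfect Morse--Bott function for $H^*_{S^1}(\cL M,M;\mathbb Q)$. If $M$ is spin, then all its negative bundles are orientable.
\end{enumerate}
\end{thm}

If $\varphi_\ell=\Id$, then a closed geodesic of length $\ell$ has the same index as the underlying segment. Indeed, all normal Jacobi fields are then periodic, and every periodic normal field is the sum of a Jacobi field and a field vanishing at both ends.

\begin{lem}\label{lem_index}
Suppose that $n\geq3$, that the geodesic flow is periodic, and that $\Lambda_v(\ell)=\Lambda_v(0)$ for some $\ell>0$ and all $v$. Then all geodesic segments of length $\ell$ have the same index $\lambda$. If $m=1$, then $\lambda\equiv0$ modulo $n-1$. If $m\geq2$, then $\lambda\equiv b$ modulo $n-1+b$.
\end{lem}
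\begin{proof}
These segments have constant nullity $n-1$, so their index is constant. Shorter segments have index at most $\lambda$, and longer ones have index at least $\lambda+n-1$. By Morse theory, the based loop space has no homology in the $n-2$ consecutive degrees $\lambda+1,\dots,\lambda+n-2$. The claim follows by comparison with the degrees listed above.
\end{proof}

\begin{prop}\label{prop_types}
Suppose that $M$ has constant spherical rank $k\geq a\geq1$. Then the geodesic flow is periodic, $m\geq2$ and $a=b$. If $m=2$ and $a\in\{3,7\}$, then all prime closed geodesics have length $\pi$.
\end{prop}
\begin{proof}
By Theorem \ref{thm_rational} (2), $\varphi_\pi$ preserves $\cV$. So there is a smooth map $\sigma:M\to M$ with $\sigma(\gamma(t))=\gamma(t+\pi)$ for all unit speed geodesics $\gamma$. Reversing $\gamma$ gives $\gamma(t+\pi)=\gamma(t-\pi)$. Hence $\varphi_{2\pi}=\Id$, and $\sigma$ is an isometric involution. Since $1\leq a\leq n-2$, Lemma \ref{lem_index} with $\ell=\pi$ yields $m\geq2$ and $a=b$.

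Now let $m=2$ and $a\in\{3,7\}$. Since $\chi(M)=3$, the involution $\sigma$ has a fixed point. A unit vector $v$ at this point with $d\sigma(v)=-v$ would satisfy $\gamma_v(-t)=\gamma_v(t+\pi)$, and hence $\gamma_v'(\pi/2)=0$. So $\sigma=\Id$ and $\varphi_\pi=\Id$.

Since $M$ is $3$-connected, it is spin. By Theorem \ref{thm_RW} (2), each connected critical manifold of positive energy contributes a generator to $H^*_{S^1}(\cL M,M;\mathbb Q)$ in the degree given by its index. This cohomology has total dimension one in degrees $\leq a$, and the closed geodesics of length $\pi$ form a critical manifold of index $a$. A shorter closed geodesic has an iterate of length $\pi$, so its index is at most $a$. Hence there is none.
\end{proof}

\subsection{Reconstruction of the Hopf fibrations}
In this subsection we assume that $M$ has constant spherical rank, and that either $a=1$ and $n\geq4$, or $a=3$ and $n=4m\geq12$. For $x\in M$ we put
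$$
V_x:=\{A\in\operatorname{End}(T_xM): Av\perp U_v\text{ for all }v\neq0\}.
$$
The elements of $V_x$ are skew-symmetric. The proof of the next lemma is a variant of the proof of Horrocks' splitting criterion \cite{Horrocks}.

\begin{lem}\label{lem_linear}
The space $V_x$ has dimension $a$, and its non-zero elements are invertible. It has a basis $A_1,\dots,A_a$ with the following properties:
\begin{enumerate}
\item $\la S_vy,y\ra=3\sum_\alpha\la A_\alpha v,y\ra^2$ for all $v,y\in T_xM$.
\item Let $q:T_xM\to T_xM$ be a homogeneous polynomial map of degree $j$ with $q(v)\perp U_v$ for all $v\neq0$. Then $q(v)=\sum_\alpha q_\alpha(v)A_\alpha v$ for homogeneous polynomials $q_\alpha$ of degree $j-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $T:=T_xM\otimes\C$ and extend all tensors complex linearly. Take $U$ and $B$ as in Lemma \ref{lem_B}, and let $D\subset\PP(U\otimes\C)$ be the locus where $B_w$ is not injective. For complex $c\neq0$, the space $\{w:B_wc=0\}$ contains no non-zero real vector. If $a=1$, then $c$ is a multiple of a real vector, so $D$ is empty. If $a=3$, then this space has dimension at most $(n-4)/2$. Hence $\dim D\leq(n-2)/2$, and $D$ has codimension at least $(n-6)/2\geq3$. In both cases there is a projective plane $\Pi\subset\PP(U\otimes\C)$ disjoint from $D$.

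By Theorem \ref{thm_rational} (1), we have $S_w=B_wG(w)B_w^t$ for real $w\in U\setminus\{0\}$, with $G(w)$ positive definite. The function $G$ is rational, homogeneous of degree zero and regular outside $D$, so it is constant. The rank of $S_w$ is at most $a$ for all $w\in T$. Over the open set $O\subset\PP T$ where it equals $a$, the images of the $S_w$ form a holomorphic subbundle $\cF\subset T\otimes\cO$. We have just seen that $\Pi\subset O$ and that $B$ trivializes $\cF(1)|_\Pi$.

The conormal bundle of $\Pi$ in $\PP T$ is a sum of copies of $\cO(-1)$, and $H^1(\Pi,\cO(-j))=0$ for all $j$. So each section of $\cF(1)|_\Pi$ extends compatibly to all infinitesimal neighborhoods of $\Pi$. On a neighborhood of order at least one, the sections of $\cO(1)$ are exactly the linear forms on $T$, because $H^0(\Pi,\cO(1-j))=0$ for $j\geq2$. We thus obtain linear maps $A_1,\dots,A_a:T\to T$ such that the $A_\alpha w$ are independent along $\Pi$ and lie in $\cF$ to infinite order along $\Pi$. Hence they lie in $\cF$ on all of $O$.

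The locus in $\PP T$ where the $A_\alpha w$ are dependent misses $\Pi$, so it has codimension at least two. For $q$ as in (2), the coefficients of $q(w)$ with respect to the $A_\alpha w$ are regular outside this locus, so they are polynomials. The case $j=1$ shows that the $A_\alpha$ form a basis of $V_x\otimes\C$, and so we may choose them real. The same argument gives $S_w=\sum g^{\alpha\beta}A_\alpha w\otimes A_\beta w$ for a constant symmetric matrix $g$. For real $w\neq0$, the operator $S_w$ is positive semidefinite of rank $a$. So the $A_\alpha w$ are independent and $g$ is positive definite. A change of basis gives (1).
\end{proof}

The spaces $V_x$ have constant dimension and are defined by smooth linear conditions, so they form a smooth bundle $V$. We equip it with the metric for which the bases as in (1) are orthonormal. Define a $V$-valued two-form $\kappa$ by $\la\kappa(x,y),A\ra=\la Ax,y\ra$, where from now on $x,y,z$ also denote tangent vectors. Then $\kappa(v,\cdot)$ is surjective with kernel $U_v$ for $v\neq0$. Since a curvature tensor is determined by its sectional curvatures, we get
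\begin{equation}\label{S_kappa}
S(x,y)z=\kappa(y,z)x-\kappa(x,z)y-2\kappa(x,y)z.
\end{equation}
We call a pair $(x,y)$ \emph{isotropic} if $\kappa(x,y)=0$. By the definition of $V$, a vector-valued two-form that vanishes on all isotropic pairs factors through $\kappa$.

Equation \eqref{S_kappa} is one of O'Neill's equations \cite{ONeill} for a Riemannian submersion from a unit sphere. We next derive another one.

\begin{lem}\label{lem_Codazzi}
There are a metric connection $\nabla$ on $V$ and a one-form $Q$ with values in the symmetric endomorphisms of $V$ such that
\begin{equation}\label{Codazzi}
(\nabla_z\kappa)(x,y)=-Q_z\kappa(x,y)+Q_x\kappa(y,z)+Q_y\kappa(z,x).
\end{equation}
\end{lem}
\begin{proof}
Start with any metric connection on $V$. Since $U_{\gamma'}$ is parallel along each geodesic $\gamma$, the map $(\nabla_v\kappa)(v,\cdot)$ vanishes on $U_v$. By Lemma \ref{lem_linear} (2), it equals $-2Q_v\kappa(v,\cdot)$ for an $\operatorname{End}(V)$-valued one-form $Q$. Absorbing the skew-symmetric part of $Q$ into the connection, we may assume that $Q$ is symmetric.

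Let $\psi(z,x,y)$ be the left hand side of \eqref{Codazzi} minus the right hand side. It is skew-symmetric in $x,y$ and vanishes for $z=x$, so it is a three-form. We have
\begin{gather*}
S(y,v,v,y)=3|\kappa(v,y)|^2,\qquad S(v,z,v,y)=-3\la\kappa(v,z),\kappa(v,y)\ra,\\
S(z,y,v,y)=3\la\kappa(y,z),\kappa(v,y)\ra.
\end{gather*}
Differentiate these identities covariantly in the directions $z$, $y$ and $v$, respectively, and add them. The terms containing $Q$ cancel, and the second Bianchi identity gives
$$
12\,\la\psi(z,v,y),\kappa(v,y)\ra=0.
$$
Polarizing in $y$ and using the surjectivity of $\kappa(v,\cdot)$, we see that $\psi(z,\cdot,\cdot)$ vanishes on isotropic pairs. So $\psi(z,\cdot,\cdot)=\chi(z)\kappa$ for some $\chi(z)\in\operatorname{End}(V)$. Now $0=\psi(v,v,\cdot)=\chi(v)\kappa(v,\cdot)$ shows that $\chi=0$.
\end{proof}

\begin{prop}\label{prop_Hopf}
Under the assumptions of this subsection, $M$ is isometric to a complex or quaternionic projective space with its symmetric metric.
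\end{prop}
\begin{proof}
Consider the Euclidean vector bundle $\cT:=\R o\oplus TM\oplus V$, where $o$ is a unit section, with the metric connection
$$
D_xo=x,\qquad D_xy=\nabla_xy-\la x,y\ra o+\kappa(x,y),\qquad D_xA=\nabla_xA-Ax.
$$
By \eqref{S_kappa} and \eqref{Codazzi}, its curvature $\cR$ satisfies
$$
\cR(x,y)o=2\kappa(x,y),\qquad \cR(x,y)z=-2\kappa(x,y)z+2Q_z\kappa(x,y).
$$
So $\cR=\rho_0\circ\kappa+\cR'$ for a bundle map $\rho_0:V\to\mathfrak{so}(\cT)$ and an $\mathfrak{so}(V)$-valued two-form $\cR'$.

\textbf{Claim 1}: $\cR'$ factors through $\kappa$.

For $a=1$ there is nothing to prove. Let $a=3$, and suppose that $\cR'(y,z)\neq0$ for an isotropic pair $(y,z)$. Put $Y:=Vy+Vz$ and let $x\in Y^\perp=U_y\cap U_z$. By \eqref{Codazzi}, the covariant exterior derivative of $\rho_0\circ\kappa$ vanishes on $(x,y,z)$. So the $TM$-component of the Bianchi identity for $D$, applied to $A\in V$, reads
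\begin{equation}\label{cyclic}
(\cR'(y,z)A)x+(\cR'(z,x)A)y+(\cR'(x,y)A)z=0.
\end{equation}
If $\cR'(y,z)A\neq0$, then this invertible map sends $Y^\perp$ into $Y$. Since $\dim Y\leq6$, we conclude that $n=12$ and $\dim Y=6$.

Inserting a generator of the kernel of $\cR'(y,z)$ into \eqref{cyclic} now shows that $\cR'(z,x)$ and $\cR'(x,y)$ annihilate it as well. As $V$ has rank three, they are equal to $r\cR'(y,z)$ and $s\cR'(y,z)$ for some $r,s\in\R$. Then \eqref{cyclic} gives $x+ry+sz=0$. This cannot hold for all $x$ in the six-dimensional space $Y^\perp$, which proves the claim.

Thus $\cR=\rho\circ\kappa$, where $\rho(A)o=2A$. In particular, $\mathfrak g:=\rho(V)\subset\mathfrak{so}(\cT)$ is a subbundle of rank $a$.

\textbf{Claim 2}: $\mathfrak g$ is parallel.

Write $\kappa=\sum\kappa^\alpha A_\alpha$ in a local frame. The Bianchi identity gives $\sum D(\rho(A_\alpha))\wedge\kappa^\alpha\equiv0$ modulo $\mathfrak g$. So it suffices to show that covectors $\phi_\alpha$ with $\sum\phi_\alpha\wedge\kappa^\alpha=0$ vanish. For any $x$, the two-form $\sum\phi_\alpha(x)\kappa^\alpha$ vanishes on $\bigcap\ker\phi_\alpha$, which has dimension at least $n-a>n/2$. So this form is degenerate, and by Lemma \ref{lem_linear} all $\phi_\alpha(x)$ are zero.

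By the Ambrose--Singer theorem, the holonomy group $G$ of $D$ at a point $x_0\in M$ has Lie algebra $\mathfrak g_{x_0}$. It is connected since $M$ is simply connected. Let $P\to M$ be the principal $G$-bundle of all parallel transports $u$ from $\cT_{x_0}$ to the fibers of $\cT$. The map $u\mapsto u^{-1}o$ from $P$ to the unit sphere $S^{n+a}\subset\cT_{x_0}$ is equivariant. Its differential sends the horizontal lift of $y$ to $u^{-1}y$, and the vertical space isomorphically onto $u^{-1}V$. So it is a local diffeomorphism, and $P\to M$ is a Riemannian submersion for the pulled back metric.

This metric is complete, since $G$ acts by isometries with compact quotient. Hence $P\to S^{n+a}$ is a covering, and thus an isometry. So $G$ is compact, acts freely and linearly on $S^{n+a}$, and $M=S^{n+a}/G$. The group $G$ cannot contain $\Z_2\times\Z_2$, so it is $\mathrm U(1)$ or $\mathrm{SU}(2)$. Freeness forces all weights to be $\pm1$, so the action is the Hopf action.
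\end{proof}

\subsection{The quaternionic and the Cayley plane}
In this subsection we assume that $M$ has constant spherical rank with $(n,a)=(8,3)$ or $(16,7)$. By Proposition \ref{prop_types}, the circle $\R/\pi\Z$ acts freely on $N$, and we denote the quotient by $\cG$.

Let $\Delta=\{|\zeta|<1\}$, and let $Y$ be the quotient of $N\times\Delta$ by the action $s\cdot(v,\zeta)=(\varphi_sv,e^{-2is}\zeta)$. This is a disc bundle with zero section $\cG$. Via $\zeta=e^{2it}$, the map
$$
j:N\times\C\to TM,\qquad j(v,s+iy)=y\,\varphi_s(v),
$$
identifies $Y\setminus\cG$ with the complement of the zero section $M\subset TM$. Gluing gives a compact connected manifold $X=TM\cup\cG$. For real analytic metrics with entire Grauert tube, the following construction is due to \cite{LS, GS, BL}. We give a proof, since our metric is only assumed to be smooth.

\begin{prop}\label{prop_X}
The manifold $X$ has a complex structure with the following properties:
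\begin{enumerate}
\item $M$ is totally real and $\cG$ is a complex hypersurface.
\item Each map $t\mapsto j(v,t)$ induces a holomorphic immersion $c_v:\PP^1\to X$ with normal bundle $\cO(1)^k\oplus\cO(2)^a$. It meets $\cG$ transversally, exactly at $\zeta=0,\infty$. These curves cover $X$.
\item $L:=\cO(\cG)$ is ample, its class spans $H^2(X,\R)$, and $c_1(X)=r\,c_1(L)$ there, where $r=(n+1+a)/2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) On $N\times\Delta$, consider the complex distribution spanned by $\Lambda_v(\zeta)$, $\partial_{\bar\zeta}$ and the generator of the circle action. It is invariant under this action, because $d\varphi_s(\Lambda_v(t))=\Lambda_{\varphi_sv}(t-s)$. By parts (3) and (4) of Theorem \ref{thm_rational}, it descends to the bundle $T^{0,1}$ of an integrable almost complex structure on $Y$, for which $\cG$ is a complex hypersurface. We have to extend this structure smoothly across $M$.

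Identify $T_u(TM)$ with the initial data $(J(0),J'(0))$ of all Jacobi fields along $s\mapsto\exp(su)$. For small $u$, the fields with $J(1)=0$ form a graph $\{(-\Theta(u)z,z)\}$, where $\Theta$ is smooth and equals $\Id$ along $M$. For $v\in N$ and small real $t$, we have
$$
\Lambda_v(t)=\{(-t\Theta(tv)z,z):z\perp v\},\qquad\Theta(tv)v=v.
$$
By Theorem \ref{thm_rational} (3), $t\mapsto\Theta(tv)$ therefore extends holomorphically to a fixed disc, smoothly in $(v,t)$.

Its $l$-th Taylor coefficient $\Theta_l$ is a homogeneous polynomial of degree $l$ on each tangent space. Work in a local orthonormal frame. By Cauchy's estimates, each derivative of $\Theta_l$ with respect to the base point is bounded by $C\varepsilon^{-l}$ on real unit vectors, with $\varepsilon>0$ independent of the derivative. By polarization, the same holds on complex unit vectors after decreasing $\varepsilon$. Hence $\Theta(iu):=\sum_l i^l\Theta_l(u)$ is smooth near $M$.

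At $(v,iy)$, the differential of $j$ maps $(z_1,z_2)\in H_v$ to $(z_1,yz_2)$ and $\partial_s+i\partial_y$ to $(v,iv)$. So for small $u\neq0$ we get
$$
T^{0,1}_u=\{(-i\Theta(iu)z,z)\},
$$
where $z$ ranges over the complexified tangent space. This extends smoothly to $u=0$ as an almost complex structure, for which $M$ is totally real. It is integrable by continuity.

(2) The map $t\mapsto j(v,t)$ is holomorphic for $\operatorname{Im}t>0$ by construction, and $j(v,t)=j(-v,-t)$. This gives the curves $c_v$ and their intersection with $\cG$. Varying $v$ defines a holomorphic map from the trivial bundle with fiber $H_v\otimes\C$ to the normal bundle of $c_v$. For $|\zeta|\neq1$, its kernel is $\Lambda_v(\zeta)$ by construction. At a real time $t$ it is induced by $J\mapsto J(t)$, so the same holds there. Hence it is surjective, and the normal bundle is $(H_v\otimes\C)/\Lambda_v\cong\Lambda_v^*$.

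(3) Let $y$ be the norm on $TM$, and let $\alpha$ be the contact form of $N$, pulled back to $TM\setminus M$. Then $\alpha+i\,dy$ has type $(1,0)$. So $\tanh(2y)\alpha$ is $d^c$ of a function of $y$, and
$$
\Omega:=d(\tanh(2y)\,\alpha)
$$
is a closed non-degenerate $(1,1)$-form on $TM\setminus M$.

Since $y\alpha$ is the Liouville form, $\Omega$ extends smoothly across $M$. Along $M$ it is twice the canonical symplectic form, and this is a definite $(1,1)$-form there. On $N\times\Delta$ we have $\tanh(2y)=(1-|\zeta|^2)/(1+|\zeta|^2)=:h$, and $\Omega$ pulls back to $d\big(h\alpha+\frac12(h-1)\,d\arg\zeta\big)$. So $\Omega$ also extends smoothly and non-degenerately across $\cG$. As $X$ is connected, one of $\pm\Omega$ is a K\"ahler form.

Since $M$ has codimension $n\geq8$ in $X$, we have $H^2(X)=H^2(Y)=H^2(\cG)$. This has rank one because $N$ is $3$-connected. So the class of $\cG$ is a positive multiple of the K\"ahler class, and $L$ is ample. By (2), the degrees of $L$ and $TX$ on $c_v$ are $2$ and $2+k+2a=2r$.
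\end{proof}

The estimate for the second Chern class in the next proof is of the type obtained in \cite{Liu}.

\begin{lem}\label{lem_sections}
We have $\dim H^0(X,L)\geq2$.
\end{lem}
\begin{proof}
By Kodaira vanishing, $\chi(L^t)=0$ for integers $-r<t<0$, $\chi(\cO)=1$, and $\chi(L)=\dim H^0(X,L)$. Put $s:=t+r/2$, and define $\nu$ by $2\operatorname{ch}_2(X)\cdot L^{n-2}=\nu L^n$. Since $\operatorname{td}=e^{c_1/2}\hat A$, the Riemann--Roch theorem shows that $\chi(L^t)$ is an even polynomial in $s$ of the form
$$
\chi(L^t)=\frac{L^n}{n!}\Big(s^n-\frac{n(n-1)}{24}\,\nu s^{n-2}+\cdots\Big).
$$

For $n=8$ we have $r=6$. Then $\chi(L^t)$ is a positive multiple of $s^2(s^2-1)(s^2-4)(s^2+q_0)$ for a constant $q_0$. Its value at $s=3$ is $1$, so its value at $s=4$ exceeds $8$.

For $n=16$ we have $r=12$. Then $\chi(L^t)$ is a positive multiple of
$$
s^2\prod_{l=1}^5(s^2-l^2)\cdot q(s),\qquad q(s)=s^4+(55-10\nu)s^2+q_0.
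$$
We claim that $\nu\leq12$. Granting this, $q(7)-q(6)=1820-130\nu>0$. The value of $\chi(L^t)$ at $s=6$ is $1$, so its value at $s=7$ exceeds $14$.

To prove the claim, let $\cF_l$ be the semistable quotients of the Harder--Narasimhan filtration of $TX$. Write $n_l$ for their ranks, and $c_1(\cF_l)=n_l\mu_l\,c_1(L)$. The maximal destabilizing subsheaf $\cF_1$ gives a non-zero map $\det\cF_1\to\bigwedge^{n_1}TX$, which is non-zero on some curve $c_v$. Since $c_v^*TX$ is an iterated extension of line bundles of degrees $1$ and $2$, we get $\mu_1\leq1$. The same argument for the dual of the last quotient shows that its slope is positive. So $0<\mu_l\leq1$ for all $l$. The Bogomolov inequality \cite[Theorem 7.3.1]{HL} says that $2\operatorname{ch}_2(\cF_l)\cdot L^{n-2}\leq n_l\mu_l^2L^n$. Hence
$$
\nu\leq\sum n_l\mu_l^2\leq\sum n_l\mu_l=r=12,
$$
as claimed.
\end{proof}

\begin{prop}\label{prop_planes}
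Under the assumptions of this subsection, $M$ is isometric to the quaternionic or the Cayley plane with its symmetric metric.
\end{prop}
\begin{proof}
By Lemma \ref{lem_sections}, there is a non-constant holomorphic function on $TM$ with at most a simple pole along $\cG$. It is non-constant on $M$, which is totally real of maximal dimension. Its pullback to each $c_v$ is a linear combination of $1$, $\zeta$ and $\zeta^{-1}$. Taking the real or the imaginary part, we obtain a non-constant function $f:M\to\R$ whose restriction to each unit speed geodesic is a linear combination of $1$, $\cos2t$ and $\sin2t$.

Join a maximum of $f$ to a minimum by a minimizing geodesic. Along it, $f=A+B\cos2t$ with $B>0$, and the derivative vanishes at the end point. So this geodesic has length at least $\pi/2$.

By the diameter sphere and rigidity theorems \cite{GrSh, GG, Wilking}, a complete simply connected manifold with $\sec\geq1$ and diameter at least $\pi/2$ is homeomorphic to a sphere or isometric to a compact rank one symmetric space. Since $m=2$, the result follows.
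\end{proof}

Combining these results, we obtain:

\begin{thm}\label{thm_constant}
Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$ with $\sec\geq1$. Suppose that all geodesics have the same spherical rank $k\geq(n-1)/2$. Then the universal cover of $M$ is isometric to a compact rank one symmetric space.
\end{thm}
\begin{proof}
The assumption says that $k\geq a$. If $a=0$, then $\sec\equiv1$. Otherwise, Proposition \ref{prop_types} gives $n=m(a+1)$ with $m\geq2$, and either $a\in\{1,3\}$ or $(a,m)=(7,2)$. Proposition \ref{prop_planes} covers $(a,m)=(3,2)$ and $(7,2)$, and Proposition \ref{prop_Hopf} covers all other cases.
\end{proof}

\begin{rem}
Theorem \ref{thm_constant} has no local version. Consider a weighted complex projective space of real dimension $n\geq4$, with the quotient metric of the unit sphere. By O'Neill's formula it has $\sec\geq1$, and the geodesics in its regular part have spherical rank $n-2$. In general these orbifolds are not locally symmetric.
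\end{rem}

\section{An application to manifolds of large conjugate radius}
We now assume only that $M$ has positive spherical rank, so the rank may be small and may vary with the geodesic. We first show that the results recalled in Section \ref{sec_Besse} still apply.

\subsection{Periodicity of the geodesic flow}
The following proof adapts the classical argument for the completeness of nullity foliations, see \cite{Ferus}.

\begin{prop}\label{prop_periodic}
If $M$ has positive spherical rank, then $\varphi_{2\pi}=\Id$.
\end{prop}
\begin{proof}
Extend $\varphi_\pi$ to a homogeneous symplectomorphism $\Phi$ of $TM\setminus M$, and write $p$ also for the projection of $TM$. Put
$$
f=(f_0,f_1,f_2):=(p,\ p\circ\Phi,\ p\circ\Phi^2):TM\setminus M\to M^3.
$$
We identify vertical vectors with tangent vectors of $M$. Then $K_v:=\ker d_vf$ is a subspace of $T_{p(v)}M$ containing $U_v$, so $\dim K_v\geq2$.

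Since $\Phi$ is symplectic, vertical vectors $u_0$ at $v$ and $u_j$ at $\Phi^j(v)$ satisfy $d\Phi^j(u_0)=u_j$ if and only if $\la u_0,df_0(\eta)\ra=\la u_j,df_j(\eta)\ra$ for all $\eta\in T_v(TM)$. So the image of $d_vf$ determines $K_v$ as well as the restrictions of $d_v\Phi$ and $d_v\Phi^2$ to $K_v$.

Let $P$ be the interior of the fixed point set of $\Phi^2$, and suppose that $P$ is not dense. Let $O$ be the open subset of the complement of $\overline P$ on which $f$ has maximal rank among the points of this complement. The fibers of $f$ foliate $O$, and the image of $df$ is constant along each leaf. Fix $v_0\in O$ and put $K:=K_{v_0}$. By the above, the leaf through $v_0$ is an open subset of $K$, and $d\Phi^j|_K$ is constant on it. By homogeneity, $d_v\Phi^j(v)=\Phi^j(v)$. So $\Phi$ and $\Phi^2$ agree with linear maps on this leaf.

Join $v_0$ to $-v_0$ by a polygonal path in $K\setminus\{0\}$. It stays in the leaf for as long as it stays in $O$.

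\textbf{Case 1}: The path stays in $O$. Then $\Phi(-v_0)=-\Phi(v_0)$. Since $\Phi(-v)=-\Phi^{-1}(v)$ for all $v$, we get $\Phi^2(v_0)=v_0$.

\textbf{Case 2}: The path has a first point $v_1\notin O$. Write $v_1=v_2+u_2$, where $v_2$ is an earlier point on the same straight segment. Extend $u_2$ to a smooth section $u(v)\in K_v$ near $v_2$, and put $\Psi_s(v):=v+su(v)$. For each $s\in[0,1)$, we have $f\circ\Psi_s=f$ near $v_2$. Differentiating at $v_2$ and letting $s\to1$, we see that the rank of $f$ at $v_1$ is at least its rank on $O$. Hence $v_1\in\overline P$. So $\Phi^2$ agrees with the identity to first order at $v_1$, and the constant map $d\Phi^2|_K$ is the inclusion of $K$. Again $\Phi^2(v_0)=v_0$.

Thus $O\subset P$, which is a contradiction.
\end{proof}

\subsection{The index of the closed geodesics}
Recall that the conjugate radius of $M$ is the infimum of the lengths of geodesic segments with conjugate end points. For the model spaces it is $\pi$ or $\pi/2$.

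\begin{thm}\label{thm_conj}
Let $M$ be a complete connected Riemannian manifold with $\sec\geq1$ and positive spherical rank. If the conjugate radius of $M$ is greater than $\pi/3$, then the universal cover of $M$ is isometric to a compact rank one symmetric space.
\end{thm}
\begin{proof}
For $n=2$ this is obvious, and for $n=3$ it is contained in \cite{SSS}. So let $n\geq4$. By Proposition \ref{prop_periodic}, we can use the notation of Section \ref{sec_Besse}. The Jacobi fields $\sin t\cdot e(t)$ with $e\in E_v$ show that the least period of the flow is $\pi$ or $2\pi$.

\textbf{Case 1}: The least period is $\pi$.

Let $\lambda$ be the common index of the segments of length $\pi$. Fix $v\in N$ and put $a(v):=n-1-\dim E_v$. The index form of $\gamma_v|_{[0,\pi]}$ splits according to the parallel decomposition $v^\perp=E_v\oplus U_v^\perp$. The first summand has index zero, so the second one has index $\lambda$ and nullity $a(v)$.

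Suppose that a parallel normal field $y$ satisfies $S_{\gamma_v'}y=0$ on $[0,\pi]$. Then $\sin t\cdot y$ is a Jacobi field there. Its periodicity gives $y(\pi)=-y(0)$, and hence $y(0)\in E_v$. Therefore the index form is negative definite on the fields $\sin t\cdot y$ with $y(0)\in U_v^\perp$, and so $\lambda\geq a(v)$.

On the other hand, by the bound on the conjugate radius, the index form is positive definite on the fields that vanish at $0$, $\pi/3$, $2\pi/3$ and $\pi$. In the second summand, these form a subspace of codimension $2a(v)$. Hence $\lambda+a(v)\leq2a(v)$.

It follows that $M$ has constant spherical rank with $a=\lambda\leq n-2$. By Lemma \ref{lem_index}, either $a=0$, or $m\geq2$ and $a=b$. In both cases $n\geq2a+2$, so Theorem \ref{thm_constant} applies.

\textbf{Case 2}: The least period is $2\pi$.

Let $\lambda$ be the common index of the segments of length $2\pi$. We claim that $\lambda\leq b$. Choose a closed geodesic $\gamma_v$ of index at most $b$. If its length is at least $2\pi$, then the claim is clear. By Theorem \ref{thm_RW} (1), this is always the case if $m=1$.

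If $m\geq2$, then $n$ is even. By Klingenberg's theorem \cite{Klingenberg}, the injectivity radius then equals the conjugate radius. So all closed geodesics are longer than $2\pi/3$, and it remains to treat the case that $\gamma_v$ has length $\pi$.

Let $\lambda_\pm$ be the index of $I$ on the normal fields with $Y(t+\pi)=\pm Y(t)$. Then $\lambda_+\leq b$ and $\lambda_++\lambda_-=\lambda$. The null space of $I$ on the antiperiodic fields is the $(-1)$-eigenspace $H_-\subset H_v$ of $d_v\varphi_\pi$. This is a symplectic subspace, and it is non-zero because $\varphi_\pi$ is a non-trivial involution of the connected manifold $N$.

Take the sum of $H_-$ and a maximal negative definite space of antiperiodic fields. The fields in this sum that vanish at $t=0$ form a subspace of dimension at least $\lambda_-+\dim H_--(n-1)$. On this subspace, $I$ is negative semidefinite with null space $H_-\cap\Lambda_v(0)$. This null space is isotropic for $\omega$, so it has dimension at most $\frac12\dim H_-$. Restricting to $[0,\pi]$, we obtain a negative definite space of dimension at least $\lambda_--n+2$, consisting of fields that vanish at both ends. Hence $\lambda_+\geq\lambda_--n+2$, and
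$$
\lambda\leq2b+n-2<b+(n-1+b).
$$
Lemma \ref{lem_index} now gives $\lambda=b$, which proves the claim.

In particular, $\lambda\leq n-1$. Along any geodesic $\gamma$, the index form on $[0,2\pi]$ is negative definite on the $(n-1)$-dimensional space of fields $\sin(t/2)\,y$ with $y$ parallel and normal. Suppose that $S_{\gamma'}y_0$ does not vanish identically on $[0,2\pi]$ for some parallel normal field $y_0$. By \eqref{index_form}, we could then enlarge this negative definite space by $\sin t\cdot y_0$, contradicting $\lambda\leq n-1$. Hence $S=0$, and $M$ is the unit sphere.
\end{proof}

Since $M$ is compact, the condition $\sec<9$ implies by Rauch's theorem that the conjugate radius exceeds $\pi/3$. So we obtain:

\begin{cor}
A complete connected Riemannian manifold with $1\leq\sec<9$ and positive spherical rank is locally isometric to a compact rank one symmetric space.
\end{cor}

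\end{document}
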